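\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\convlaw}{\stackrel{d}{\rightarrow}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Behavior near the extinction time in self-similar fragmentations:\\ the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

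\begin{abstract}
\noindent Let $F$ be a non-geometric self-similar fragmentation with index $\alpha<0$ and extinction time $\zeta$. Its dislocation measure $\nu$ may be infinite or non-conservative, and erosion is allowed. We give a necessary and sufficient condition for $\epsilon^{1/\alpha}F(\zeta-\epsilon)$ to converge in distribution as $\epsilon\to0$. Under this condition the limit is non-trivial, and the convergence extends to the whole time-reversed process in $\ell^1$, to the underlying open sets and to the height function near its maximum. The condition holds whenever $\int\log(1/s_1)\nu(\dd\s)<\infty$, where $s_1$ is the largest piece in a dislocation. This proves a conjecture of Goldschmidt and Haas. The logarithmic moment is necessary when $\nu$ is finite or $\alpha\le-1$, but it can be dropped when small dislocations are frequent enough.
\end{abstract}

\noindent\emph{AMS subject classifications: 60G18, 60J25, 60K05}

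\section{Introduction}

A self-similar fragmentation, in the sense of Bertoin \cite{BHom,BSSF}, describes a unit mass which breaks into blocks that then evolve independently. A block of mass $m$ splits into pieces $ms_1\ge ms_2\ge\dots$ at rate $m^\alpha\nu(\dd\s)$, and it may also lose mass continuously by erosion. We write $F(t)$ for the ranked sequence of the masses at time $t$. When $\alpha<0$, the splitting accelerates as the blocks shrink, and no block is left after a finite time $\zeta$, the \emph{extinction time} \cite{BAB}. The tail of $\zeta$ was studied by Haas \cite{HLoss,HTail}. We are concerned with the following question: \textbf{which fragmentations have a scaling limit at their extinction time?}

Two classes have been treated. Goldschmidt and Haas \cite{GH1} proved that $\epsilon^{1/\alpha}F(\zeta-\epsilon)$ converges in distribution for the one-parameter family of stable fragmentations; for the Brownian case see also Uribe Bravo \cite{Uribe}. They deduced this from a limit theorem for the height process near its maximum, which rests on the Williams decomposition of Abraham and Delmas \cite{AD}. In \cite{GH2} they used Markov renewal theory to prove a functional limit theorem when there is no erosion and $\nu$ is finite, conservative and non-geometric, with $\int s_1^{-1-\rho}\nu(\dd\s)<\infty$ for some $\rho>0$. They conjectured there that the same theorem holds for generic non-geometric self-similar fragmentations with negative index. To our knowledge, no infinite dislocation measure outside the stable case has been treated.

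We prove the conjecture and determine its exact range. For every non-geometric fragmentation with $\alpha<0$, there are two possibilities. Either
\[
\big(\epsilon^{1/\alpha}F((\zeta-\epsilon t)-),\,t\ge0\big)\convlaw(F_\infty(t),\,t\ge0)
\]
for a non-trivial self-similar process $F_\infty$, or the rescaled mass of the last fragment to disappear is not even tight. Which one occurs is decided by an integrability condition at the first time the last fragment has lost half of its mass. The first possibility occurs as soon as
\begin{equation}\label{logmoment}
\int\log(1/s_1)\,\nu(\dd\s)<\infty .
\end{equation}
This covers both earlier classes, and every conservative $\nu$ with a bounded number of pieces. For finite $\nu$, and for all $\nu$ when $\alpha\le-1$, condition \eqref{logmoment} is also necessary. In particular, there are non-geometric fragmentations with no scaling limit. Definitions are given in Section~\ref{sec:def} and precise statements in Section~\ref{sec:results}.

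We take from \cite{GH2} the idea of following the last fragment $F_*$ through the variable $Z(t)=(\zeta-t)F_*(t)^\alpha$, and of applying renewal theory on the scale $-\log(\zeta-t)$. In \cite{GH2}, $Z$ is observed at the successive jumps of $F_*$, which requires $\nu$ to be finite. We observe it instead at its visits to a fixed level. After some preparation in Section~\ref{sec:tech}, we show in Section~\ref{sec:regen} that these visits cut the whole fragmentation into independent and identically distributed cycles. Section~\ref{sec:mean}, the main step, decides when a cycle has finite mean length. The limit theorems are deduced in Sections~\ref{sec:height} and~\ref{sec:sets}. Section~\ref{sec:last} treats the law of the last fragment and the almost sure logarithmic behavior.

\section{Self-similar fragmentations}\label{sec:def}

Throughout, $\alpha<0$ and $a:=-\alpha$. An \emph{interval fragmentation} is a family $(O(t),t\ge0)$ of open subsets of $(0,1)$ with $O(0)=(0,1)$ and $O(t)=\bigcup_{t'>t}O(t')$. Equivalently, $O(t)=\{\e>t\}$, where
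\[
\e(x)=\inf\{t:x\notin O(t)\}
\]
is the \emph{height function}. It is lower semicontinuous, and $\zeta=\sup\e$. The components of $O(t)$ are the \emph{blocks}, and $F(t)=(F_1(t),F_2(t),\dots)$ lists their lengths in decreasing order. For $t<0$ we put $O(t)=(0,1)$.

A \emph{vertex} is a pair $v=(t,B)$, where $B$ is a block of $O(t)$. The future of $v$, in its own scale, is described by
\[
\e^v(x)=|B|^{\alpha}\big(\e(\inf B+|B|x)-t\big),\qquad 0<x<1 .
\]

\begin{definition}
A random interval fragmentation, continuous in probability, is self-similar with index $\alpha$ if for every $t$, conditionally on $(O(t'),t'\le t)$, the functions $\e^{(t,B)}$ attached to the blocks of $O(t)$ are independent copies of $\e$.
\end{definition}

This branching property extends to stopping times. The law of $F$ is characterized by $\alpha$, an erosion coefficient $c\ge0$, and a dislocation measure $\nu$ on
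\[
\Big\{\s=(s_1,s_2,\dots):\ 1>s_1\ge s_2\ge\dots\ge0,\ \sum_i s_i\le1\Big\}
\]
with $\int(1-s_1)\nu(\dd\s)<\infty$. Every such triple arises from an interval fragmentation, so working with intervals loses no generality. See \cite{BSSF,Ber,Bas} for these facts. We always assume $\nu\neq0$, since otherwise $F$ is deterministic.

\begin{definition}
The fragmentation is geometric if $c=0$ and there is $\rho\in(0,1)$ such that, $\nu$-almost everywhere, every non-zero $s_i$ is an integer power of $\rho$.
\end{definition}

In the geometric case the terms of $\epsilon^{1/\alpha}F(\zeta-\epsilon)$ lie in $\{0\}\cup\epsilon^{1/\alpha}\rho^{\Z}$, which rules out a non-zero limit.

We check in Section~\ref{sec:spine} that for each $t<\zeta$ there is exactly one block $O_*(t)$ on which $\e$ has supremum $\zeta$. Its length $F_*(t)$ is the mass of the \emph{last fragment}, and we set $F_*(t)=0$ for $t\ge\zeta$. Let $x_*$ be the limit of $\inf O_*(t)$ as $t\uparrow\zeta$.

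\section{General fragmentations near their extinction time}\label{sec:results}

Let $T=\inf\{t:F_*(t)\le1/2\}$, so that $T\le\zeta$. The condition which governs our results is
\begin{equation}\label{star}
\E\Big[\log\frac{\zeta}{\zeta-T}\,;\ y_1\le\zeta\le y_2\Big]<\infty\qquad\text{for all }0<y_1<y_2<\infty. \tag{$\star$}
\end{equation}
Proposition~\ref{prop:explicit} below explains how to check it from $\nu$.

We begin with the height function. Let $\mathcal H$ be the set of functions $h:\R\to[0,\infty]$ such that $\{h<t\}$ is open and bounded for every finite $t$. It carries the $\sigma$-field generated by the suprema over compact intervals. For $\lambda>0$ put $\Theta_\lambda h(x)=\lambda^{-1}h(\lambda^{1/a}x)$. Define
\[
H(x)=\zeta-\e(x_*+x)\ \text{ if }0<x_*+x<1,\qquad H(x)=\infty\ \text{ otherwise},\qquad H_\epsilon=\Theta_\epsilon H .
\]
Since $\e$ need not be continuous, we use a large class of test functions. A bounded measurable $\Phi:\mathcal H\to\R$ is \emph{admissible} if
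\begin{itemize}
\item for some finite $K$, $\Phi(h)$ depends only on $h\wedge K$;
\item for every $h$, the map $\lambda\mapsto\Phi(\Theta_\lambda h)$ is continuous at Lebesgue-almost every $\lambda$.
\end{itemize}

\begin{theorem}[Height function]\label{thm:height}
Suppose that the fragmentation is non-geometric and satisfies \eqref{star}. There is a random $H_\infty\in\mathcal H$ such that, for every admissible $\Phi$ and every bounded measurable function $W$ of $\e$,
\begin{equation}\label{mixing}
\E[W\Phi(H_\epsilon)]\to\E[W]\,\E[\Phi(H_\infty)]\qquad\text{as }\epsilon\to0 .
\end{equation}
The law of $H_\infty$ is invariant under every $\Theta_\lambda$. Almost surely, the sets $\{H_\infty<t\}$, $t>0$, are non-empty, and their diameters tend to $0$ with $t$.

Suppose in addition that $\e$, extended by $0$ outside $(0,1)$, is almost surely continuous. Then $H_\infty$ is finite and continuous, and $\epsilon^{-1}(\zeta-\e(x_*+\epsilon^{-1/\alpha}\,\cdot\,))\convlaw H_\infty$ for the topology of uniform convergence on compacts.
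\end{theorem}

A continuous height function is available whenever $c=0$ and $\nu$ is infinite and conservative \cite{HM}. For bounded open sets $A\subset\R$ we use the topology of \cite{GH1}, in which convergence means locally uniform convergence of the functions $\mathrm{dist}(\cdot,A^{\mathrm c})$. Ranked sequences are given the $\ell^1$ distance.

\begin{theorem}[Interval and ranked fragmentations]\label{thm:ranked}
Suppose that the fragmentation is non-geometric and satisfies \eqref{star}. Then, as $\epsilon\to0$,
\[
\epsilon^{1/\alpha}(O(\zeta-\epsilon)-x_*)\convlaw\{H_\infty<1\}.
\]
The ranked lengths of the components of $\{H_\infty<t\}$ have right limits $F_\infty(t)$, $t\ge0$, and
\[
\Big(\big(\epsilon^{1/\alpha}F((\zeta-\epsilon t)-),\,t\ge0\big),\zeta\Big)\convlaw\big((F_\infty(t),\,t\ge0),\zeta\big)
\]
for the Skorokhod topology, where $F_\infty$ is independent of $\zeta$. Also $\epsilon^{1/\alpha}F(\zeta-\epsilon)\convlaw F_\infty(1)$.

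The process $\lambda^{1/\alpha}F_\infty(\lambda\,\cdot)$ has the law of $F_\infty$ for every $\lambda>0$. Almost surely $F_\infty(0)=\mathbf0$ and $F_\infty(t)\ne\mathbf0$ for $t>0$. If $\nu(s_2>0)>0$, then $\P(F_{\infty,i}(1)>0)>0$ for every $i$.
\end{theorem}

This contains the conclusion conjectured in \cite{GH2}. The hypothesis cannot be weakened.

\begin{theorem}[Necessity]\label{thm:nec}
If \eqref{star} fails, then $\epsilon^{1/\alpha}F_*(\zeta-\epsilon)$ is not tight as $\epsilon\to0$, and hence neither is $\epsilon^{1/\alpha}F_1(\zeta-\epsilon)$. If moreover $c=0$ and $\nu(\{\mathbf0\})=0$, then almost surely, for every $K$, the set $\{r>0:e^{r/a}F_*(\zeta-e^{-r})>K\}$ has asymptotic density one.
\end{theorem}

\begin{proposition}\label{prop:explicit}
(i) If $\int\log(1/s_1)\nu(\dd\s)<\infty$, then \eqref{star} holds.

\noindent(ii) If $\liminf_{x\to0}x^a\nu(s_2>x)>0$, then \eqref{star} holds.

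\noindent(iii) Suppose that $\int(\sum_{j\ge2}s_j^{ap})^{1/p}\nu(\dd\s)<\infty$ for some $p\ge1$. This is the case if $\nu$ is finite, if $a\ge1$, or if $\int s_2^\gamma\nu(\dd\s)<\infty$ for some $\gamma\in(0,a)$. Then \eqref{star} holds if and only if $\int\log(1/s_1)\nu(\dd\s)<\infty$.
\end{proposition}

\noindent\textbf{Remark.} Suppose that $\nu(s_2>x)$ is of order $x^{-\gamma}$ as $x\to0$. Then \eqref{star} is automatic if $\gamma\ge a$, and is equivalent to \eqref{logmoment} if $\gamma<a$. For an example with no scaling limit, let $\nu$ give mass $k^{-2}$ to the split into $2^k+1$ equal pieces, for each $k\ge1$. This measure is finite, conservative and non-geometric, and \eqref{logmoment} fails.

\medskip
In the stable case, the limit of the last fragment is given in \cite{GH1} by biasing the law of $\zeta$ by $\zeta^{-1/\alpha-1}$. In general the bias has the following form.

\begin{corollary}[Last fragment]\label{cor:last}
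Suppose that the fragmentation is non-geometric and satisfies \eqref{star}. There is a positive non-decreasing function $w$ such that, for every bounded continuous $\varphi$,
\[
\E\big[\varphi(\epsilon F_*(\zeta-\epsilon)^\alpha)\big]\to\E\big[\varphi(\zeta)\,w(\zeta)/\zeta\big]\qquad\text{as }\epsilon\to0.
\]
\end{corollary}

Finally, the almost sure limits of \cite[Section 9]{GH1} hold under \eqref{star} alone, and for the total mass as well.

\begin{corollary}[Logarithmic asymptotics]\label{cor:log}
If \eqref{star} holds then, almost surely,
\[
\lim_{\epsilon\to0}\frac{\log F_*(\zeta-\epsilon)}{\log\epsilon}=\lim_{\epsilon\to0}\frac{\log F_1(\zeta-\epsilon)}{\log\epsilon}=\lim_{\epsilon\to0}\frac{\log\sum_iF_i(\zeta-\epsilon)}{\log\epsilon}=-\frac1\alpha .
\]
\end{corollary}

\section{Technical background}\label{sec:tech}

Write $G(y)=\P(\zeta\le y)$ and $\bar G=1-G$.

\subsection{Ages and principal lines}

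Let $v=(t,B)$ be a vertex, and let $B(t')$ be the block containing $B$ at time $t'\le t$. The \emph{age} of $v$ is $u(v)=\int_0^t|B(t')|^\alpha\dd t'$. Indexing blocks by age instead of time gives a homogeneous fragmentation with characteristics $(\nu,c)$ \cite{BSSF}. We use two standard consequences of its Poissonian construction \cite{BHom,Ber}.

First, let $X_1(u)\ge X_2(u)\ge\dots$ be the masses of the vertices of age $u$. For $q\ge1$,
\begin{equation}\label{mart}
e^{u\kappa(q)}\sum_iX_i(u)^q\ \text{ is a martingale, where }\ \kappa(q)=cq+\int\Big(1-\sum_is_i^q\Big)\nu(\dd\s).
\end{equation}

Second, start from $(0,1)$ and follow the largest piece at every dislocation, taking the leftmost in case of a tie. We call this the \emph{principal line}; it is the locally largest line used, for example, in \cite{BCR}. The ages and relative masses $(x,\s)$ of its dislocations form a Poisson point process with intensity $\dd x\,\nu(\dd\s)$. Given this process, the pieces left behind start independent rescaled copies of the fragmentation. At age $u$ the line has mass $e^{-\xi_u}$ and the time is $I_u$, where
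\[
\xi_u=cu+\sum_{(x,\s):\,x\le u}\log(1/s_1),\qquad I_u=\int_0^ue^{-a\xi_x}\dd x .
\]
The line ends when $\xi$ jumps to $\infty$. Similarly, along the line of blocks containing an independent uniform point, minus the logarithm of the mass is a possibly killed subordinator with drift $c$.

Mark each dislocation of the principal line by $M=\sup_{j\ge2}s_j^a\zeta_j$, where the $\zeta_j$ are the extinction times of the pieces in their own scales. We obtain a Poisson process of triples $(x,\s,M)$. Let $\Pi(y)$ be the rate of the marks with $M>y$. The pieces left behind up to age $u$ become extinct at time
\[
D_u=\sup_{(x,\s,M):\,x\le u}\big(I_x+e^{-a\xi_{x-}}M\big),\qquad\sup\emptyset=0.
\]
For $y\ge0$ define
\begin{equation}\label{Adef}
Y_u(y)=I_u+ye^{-a\xi_u},\qquad A_u(y)=\{\xi_u<\infty,\ D_u\le Y_u(y)\},\qquad q_u(y)=\P(A_u(y),\,\xi_u<\log2).
\end{equation}
Note that $Y_u(y)\le u+y$.

Each piece left behind starts its own principal line, of the next \emph{generation}; the line from $(0,1)$ has generation $0$. Such a piece has at most half the mass of its parent. Hence the lines of all generations partition the set of vertices, and every vertex of mass greater than $1/2$ belongs to generation $0$.

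\subsection{The extinction time}

Since $\nu\ne0$, we have $\kappa(2)>2c$. Therefore
\[
z_0:=\frac2{a\kappa(2)}\ <\ z^*:=\frac1{ac}\in(0,\infty].
\]

\begin{lemma}\label{lem:basic}
(i) All positive moments of $\zeta$ are finite, and $\zeta<z^*$ a.s. There is a finite random variable $\Xi$ such that $\sup_B\e-t\le\Xi e^{-u(v)/z_0}$ for every vertex $v=(t,B)$.

\noindent(ii) For $0<t<z^*$, the largest point of the support of $F_1(t)^a$ is $1-act$. In particular $\bar G(t)>0$.

\noindent(iii) There is a constant $C_0$ with $G(y)\le C_0y$ for all $y$.

\noindent(iv) If $y>0$ and $(x_j)$ is a summable family of positive numbers, then $\prod_jG(yx_j^\alpha)>0$.
\end{lemma}

\begin{proof}
(i) Along any line of descent $\dd t=|B|^a\dd u$, so $\sup_B\e-t\le\int_{u(v)}^\infty X_1(u)^a\dd u$. For $p\ge\max(1,1/a)$, \eqref{mart} gives $\|X_1(u)^a\|_p\le e^{-u\kappa(ap)/p}$, and so $\|\zeta\|_p<\infty$. The martingale with $q=2$ is almost surely bounded, so $X_1(u)^a=O(e^{-u/z_0})$. This gives $\Xi$. Together with $X_1(u)^a\le e^{-acu}$, it also gives $\zeta<z^*$.

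(ii) Along any line of descent, $|B|^a$ equals $1-act$ minus the sum of the sizes of its jumps so far. This gives the upper bound. For all $K,\delta>0$, the event $\{\xi_K\le cK+\delta\}$ has positive probability. On it, the jumps along the principal line up to age $K$ add up to at most $a\delta$. Moreover $I_K\ge e^{-a\delta}\int_0^Ke^{-acu}\dd u$, which exceeds $t$ for $K$ large and $\delta$ small.

(iii) We have $\zeta\ge I_{3y}\ge3ye^{-a\xi_{3y}}$. Hence $G(y)\le\P(e^{-a\xi_{3y}}\le1/2)\le2\E[1-e^{-a\xi_{3y}}]\le C_0y$.

(iv) Since $\bar G(yx^\alpha)\le xy^{-1/a}\E[\zeta^{1/a}]$, the product is positive whenever each factor is. It remains to show that $y_0:=\inf\{y:G(y)>0\}$ is zero. Choose $b\in[1/2,1)$ with $\nu(s_1\le b)>0$. For every $t>0$, the principal line has such a dislocation before age $t$ with positive probability, and then $F_1(t)\le b$. For $y>y_0$ the branching property gives
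\[
G(t+b^ay)\ge\E\Big[\prod_jG(yb^aF_j(t)^\alpha);\,F_1(t)\le b\Big]>0 .
\]
Thus $y_0\le b^ay_0$, and $y_0=0$.
\end{proof}

\begin{lemma}\label{lem:density}
The law of $\zeta$ has a density $f$. If $V$ is an independent uniform point of $(0,1)$, then $\e(V)$ also has a density.
\end{lemma}

\begin{proof}
Let $h_u$ be the supremum of $\e$ on the block of age $u$ of the principal line, and set $g(u)=e^{a\xi_u}(h_u-I_u)$. Given $\xi_u<\infty$, the variable $g(u)$ has the law of $\zeta$. The function $h$ is non-increasing and $\xi'=c$ almost everywhere. So, almost surely, at almost every age in the life of the line,
\[
g'(u)\le acg(u)-1<0 .
\]
If a real function is differentiable on a set $E$ and maps $E$ to a null set, then its derivative vanishes almost everywhere on $E$ \cite{SV}. Hence $g^{-1}(N)$ is null for every null Borel set $N$. Taking expectations gives $\P(\zeta\in N)\int_0^\infty\P(\xi_u<\infty)\dd u=0$. For $\e(V)$, use the line of blocks containing $V$, with $h_u=\e(V)$.
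\end{proof}

\begin{lemma}\label{lem:cadlag}
Almost surely $F$ is c\`adl\`ag in $\ell^1$, and so is the ranked process of $\e^v$ for every vertex $v$.
\end{lemma}

\begin{proof}
Right-continuity follows from $O(t)=\bigcup_{t'>t}O(t')$. As $t'\uparrow t$, $F(t')$ converges coordinatewise to the ranked lengths of the non-degenerate limits of blocks. The convergence holds in $\ell^1$ if the set $N_t$ is null, where $N_t$ consists of the points of $\bigcap_{t'<t}O(t')$ whose block shrinks to length $0$. The same then holds inside any earlier block. Two distinct points of $N_t$ lie in different blocks at some rational time and have the same height. By the branching property and Lemma~\ref{lem:density}, this has probability zero for two independent uniform points. So almost surely every $N_t$ is null.
\end{proof}

\subsection{The spine}\label{sec:spine}

For fixed $t$, the remaining lifetimes of the blocks are $F_j(t)^a\zeta_j$, with $\zeta_j$ independent copies of $\zeta$. They tend to $0$, because $\sum_jF_j(t)\zeta_j^{1/a}$ has finite mean, and the non-zero ones are distinct by Lemma~\ref{lem:density}. Apply this at rational times and pass to ancestors. Almost surely, for every $t<\zeta$, the block $O_*(t)$ exists and the supremum of $\e$ outside it is strictly less than $\zeta$. The vertices $(t,O_*(t))$ form the \emph{spine}.

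For a vertex $v=(t,B)$ and $b\ge0$, set
\[
Z(v)=\sup\e^v,\qquad R^b(v)=|B|^\alpha\Big(\max\Big(b,\,t,\,\sup_{(0,1)\setminus B}\e\Big)-t\Big),\qquad R=R^0 .
\]
Then $Z(v)\ge R^b(v)$ if and only if $v$ is on the spine and $\zeta\ge b$. On the spine we write $Z(t)=(\zeta-t)F_*(t)^\alpha$ for the value of $Z$ at time $t$, and $Z_u$, $\e_u$ for the values of $Z(v)$, $\e^v$ at age $u$. If the spine has age $u$ at time $t$, then
\begin{equation}\label{clock}
\ell(u):=\int_0^u\frac{\dd x}{Z_x}=\log\frac{\zeta}{\zeta-t}.
\end{equation}

The \emph{outside} of $v$, denoted $o(v)$, consists of $t$, $B$ and the function obtained from $\e$ by giving it the value $t$ on $B$. It determines the ancestors of $v$, the age $u(v)$ and $R^b(v)$. Outsides and height functions take values in standard Borel spaces. Let
\[
\Lambda=\int_0^\infty\dd t\sum_{B\text{ block of }O(t)}|B|^\alpha\delta_{(t,B)}
\]
be the measure on vertices which measures length by age. The branching property at fixed times gives, for measurable $\Psi\ge0$,
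\begin{equation}\label{branch}
\E\int\Psi(o(v),\e^v)\Lambda(\dd v)=\E\int\Psi(o(v),\e')\Lambda(\dd v),
\end{equation}
where $\e'$ is an independent copy of $\e$. For integers $n\ge1$ define
\[
w^b_n(y)=\E\,\Lambda\{v:u(v)\le n,\ R^b(v)\le y\},\qquad w_n=w_n^0 .
\]
These functions are non-decreasing in $y$, and \eqref{branch} yields
\begin{equation}\label{occ}
\E\Big[\int_0^n\Psi(\e_u)\dd u;\ \zeta\ge b\Big]=\E\big[\Psi(\e)\,w_n^b(\zeta)\big],
\end{equation}
where the integral is restricted to the ages reached by the spine. Taking $\Psi=1$ shows that
\begin{equation}\label{wbound}
w_n^b(y)\le w_n(y)\le n/\bar G(y)<\infty,\qquad y<z^* .
\end{equation}

\section{Regeneration along the spine}\label{sec:regen}

In this section we assume that
\begin{equation}\label{cont}
F_*(\zeta-)=0\quad\text{almost surely.}
\end{equation}
This follows from \eqref{star}. Indeed, if $F_*(\zeta-)>0$, then for some rational $t$ the fragmentation started from $O_*(t)$ has $T=\zeta$, whereas \eqref{star} implies $\P(T=\zeta)=0$. It also follows from $\nu(\{\mathbf0\})=0$. Indeed, if $F_*(\zeta-)>0$, then the spine eventually follows a single principal line, which must end with the dislocation $\mathbf0$.

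\subsection{Cycles}

\begin{lemma}\label{lem:rec}
Almost surely the spine reaches every age, and
\begin{equation}\label{growth}
\inf_{u\ge0}\big(\ell(u)-u/z_0\big)>-\infty .
\end{equation}
Moreover, $Z$ visits every level of $J:=(z_0,z^*)$ at times arbitrarily close to $\zeta$.
\end{lemma}

\begin{proof}
Let $T_k=\inf\{t:F_1(t)\le1/k\}$. For each $t<\zeta$, all blocks lie in $O_*(t)$ at times close to $\zeta$. So \eqref{cont} gives $T_k<\zeta$, and clearly $T_k\uparrow\zeta$. We have $Z(T_k)\ge(\zeta-T_k)F_1(T_k)^\alpha$, which is at least the extinction time of the largest block in its own scale. Hence, given the past at $T_k$, the event $\{Z(T_k)>y\}$ has probability at least $\bar G(y)$. For $y<z^*$, L\'evy's zero--one law shows that infinitely many of these events occur. Thus $\limsup_{t\uparrow\zeta}Z(t)\ge z^*$.

Since masses decrease, $Z(t)\le\int_t^\zeta F_*(t')^\alpha\dd t'$. So the total age of the spine is infinite. Now \eqref{growth} follows from \eqref{clock} and Lemma~\ref{lem:basic}(i), and it forces $\liminf_{u\to\infty}Z_u\le z_0$. Finally, $Z$ has no negative jumps, so it takes every intermediate value on its way down.
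\end{proof}

Let $\P_y$ be a regular version of the law of $\e$ given $\zeta=y$. The next statement is a formula of Rice type. Related formulas for piecewise deterministic Markov processes appear in \cite{BL}.

\begin{proposition}\label{prop:rice}
For Lebesgue-almost every $z\in J$, the following holds for all measurable $\Phi,\Psi\ge0$:
\begin{equation}\label{rice}
\E\sum_{v}\Phi(o(v))\Psi(\e^v)=(1-acz)f(z)\,\E_z[\Psi]\ \E\int\I{R(v)\le z}\Phi(o(v))\Lambda(\dd v).
\end{equation}
The sum is over the spine vertices $v$ at positive times with $Z(v)=z$. Moreover, for almost every $z\in J$, we have $f(z)>0$ and
\begin{equation}\label{gapcond}
\liminf_{n\to\infty}\frac1n\int_{[0,z]}\log\frac z{z-x}\,w_n(\dd x)<\infty .
\end{equation}
\end{proposition}

\begin{proof}
On a compact subinterval of $[0,\zeta)$ the spine follows finitely many principal lines. There, $Z$ is the sum of a non-decreasing pure jump function and a Lipschitz function with derivative $-(1-acZ)F_*^\alpha\le0$. Hence, for Borel $\psi\ge0$,
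\[
\int_0^\infty\dd y\sum_{0<t<\zeta:\,Z(t)=y}\psi(t)=\int_0^\zeta\psi(t)(1-acZ(t))F_*(t)^\alpha\dd t .
\]
This is the occupation formula for functions of finite variation \cite{BY}. It follows from the area formula for Lipschitz functions after each jump is filled in by a segment of slope one.

Take expectations and apply \eqref{branch}. We find that the two sides of \eqref{rice} have the same integral in $z$ over every Borel subset of $J$. So they agree for almost every $z$, simultaneously for the indicators of a countable generating $\pi$-system and all the restrictions $u(v)\le n$. Under such a restriction both sides are finite measures, by \eqref{wbound}. This proves \eqref{rice}. By Lemma~\ref{lem:rec} its left-hand side is not the zero measure, so $f(z)>0$.

For $y<z^*$, Fubini's theorem gives
\[
\int_0^y\dd z\int_{[0,z]}\log\frac z{z-x}\,w_n(\dd x)\le w_n(y)\int_0^y\log\frac yx\,\dd x\le\frac{ny}{\bar G(y)},
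\]
and \eqref{gapcond} follows from Fatou's lemma.
\end{proof}

\emph{From now on we fix a level $z\in J$ with all the properties in Proposition~\ref{prop:rice}.} Let $N_n$ be the number of visits of $Z$ to $z$ at ages in $(0,n]$. By \eqref{rice},
\begin{equation}\label{EN}
\E[N_n]=(1-acz)f(z)\,w_n(z)<\infty .
\end{equation}
So the visits form a sequence of vertices $v_k=(\tau_k,B_k)$, $k\ge1$, with $\tau_k\uparrow\zeta$ and with ages $u_k\uparrow\infty$. Put
\[
\sigma_k=-\log(\zeta-\tau_k),\qquad\text{so that}\qquad|B_k|^a=e^{-\sigma_k}/z .
\]

The outside $o(v_k)$ determines $\zeta=\tau_k+z|B_k|^a$. It therefore determines the path of $Z$ up to $\tau_k$, and hence the index $k$. We may thus isolate the $k$th term in \eqref{rice}. This shows that \emph{$\e^{v_k}$ has law $\P_z$ and is independent of $o(v_k)$}.

Define the \emph{cycle} $\cC_k$ to be the outside, within $\e^{v_k}$, of the first return of its spine to $z$. It is a fixed function of $\e^{v_k}$, while $o(v_1),\cC_1,\dots,\cC_{k-1}$ are functions of $o(v_k)$. So \emph{the cycles are independent and identically distributed, and independent of $o(v_1)$}. The function $\e^{v_k}$ is recovered from $(\cC_j)_{j\ge k}$ as the increasing limit of the successive outsides. The variables
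\[
L_k=\sigma_{k+1}-\sigma_k=\int_{u_k}^{u_{k+1}}\frac{\dd u}{Z_u},\qquad U_k=u_{k+1}-u_k
\]
are positive finite functions of $\cC_k$. We set $\mu=\E[L_1]\in(0,\infty]$.

\subsection{Non-arithmeticity}

\begin{proposition}\label{prop:nonarith}
If the fragmentation is non-geometric, then the law of $L_1$ is non-arithmetic.
\end{proposition}

\begin{proof}
Suppose that $L_1\in(2\pi/\omega)\Z$ almost surely, for some $\omega>0$. Then $\theta(\e):=(\zeta-\tau_k)^{\ii\omega}$ does not depend on $k$. For every spine vertex $v=(t,B)$,
\begin{equation}\label{cocycle}
\theta(\e)=|B|^{\ii a\omega}\,\theta(\e^v).
\end{equation}
The pair $(o(v),Z(v))$ determines whether $v$ is a spine vertex with $t>\tau_1$. If it is, the pair also determines $\zeta$ and $\tau_1$, and so $\theta(\e^v)$. Under the measure \eqref{branch}, the conditional law of $\e^v$ given this pair is $\P_{Z(v)}$. Hence $\theta$ is $\P_y$-almost surely constant for almost every $y$ with respect to the measure $\E\int_{u_1}^\infty\I{Z_u\in\dd y}\dd u$. By Lemma~\ref{lem:rec} and the occupation formula, this measure charges every subset of $J$ of positive length. So there is a Borel function $\vartheta$ of modulus one with $\theta(\e)=\vartheta(\zeta)$ almost surely on $\{\zeta\in J\}$.

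Fix $t\in(0,z^*)$ and $j\ge1$. Condition on $F(t)$, with $\lambda=F_j(t)^a>0$, and on the extinction time $y$ of the $j$th block in its own scale. By Lemma~\ref{lem:basic}(iv), this block is the last fragment with positive probability, and then $\zeta=t+\lambda y$. Since $f>0$ almost everywhere on $J$, \eqref{cocycle} gives
\begin{equation}\label{funct}
\vartheta(t+\lambda y)=\lambda^{\ii\omega}\vartheta(y)\qquad\text{for a.e. }y\in J\text{ with }t+\lambda y\in J,
\end{equation}
for almost every $\lambda>0$ under the law of $F_j(t)^a$. Dilations act continuously on $L^1_{\mathrm{loc}}$, so \eqref{funct} holds for every $\lambda>0$ in the support of that law.

By Lemma~\ref{lem:basic}(ii) we may take $\lambda=1-act$. Thus $\vartheta(y)(1-acy)^{-\ii\omega}$ is invariant, almost everywhere on $J$, under each of the maps $y\mapsto t+(1-act)y$. These maps are all the positive translations, in the coordinate $y$ if $c=0$ and in the coordinate $-\log(1-acy)$ if $c>0$. So the function is almost everywhere constant, and \eqref{funct} becomes
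\begin{equation}\label{ratio}
\Big(\frac{1-act-ac\lambda y}{\lambda(1-acy)}\Big)^{\ii\omega}=1 .
\end{equation}

If $c=0$, this says that $\lambda^{\ii\omega}=1$. All masses at rational times are then integer powers of $e^{-2\pi/(a\omega)}$. By right-continuity along principal lines the same is true at all times, so the fragmentation is geometric.

If $c>0$, take $t\in J$, so that $t+\lambda y\in J$ for all $y\in J$. The ratio in \eqref{ratio} is continuous in $y$ and takes values in a discrete set. It is therefore constant, which forces $\lambda=1-act$. On the event $\{\zeta>z_0\}$, which has positive probability, we get $F_*(\zeta-)^a=1-ac\zeta>0$. This contradicts \eqref{cont}.
\end{proof}

\section{The mean length of a cycle}\label{sec:mean}

The main aim of this section is the following result. We continue to assume \eqref{cont} in Sections~\ref{sec:red}--\ref{sec:finite}.

\begin{theorem}\label{thm:mean}
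Under \eqref{cont}, we have $\mu<\infty$ if and only if \eqref{star} holds.
\end{theorem}

We first express \eqref{star} through the principal line; this does not need \eqref{cont}. Let $u_T=\int_0^TF_*(t)^\alpha\dd t$, so that $T\le u_T\le2^aT$. The event $\{u<u_T\}$ occurs exactly when the vertex of age $u$ on the principal line has mass greater than $1/2$ and lies on the spine. If that vertex has $Z=y$, it lies on the spine exactly when $A_u(y)$ occurs. Hence
\begin{equation}\label{qformula}
\log\frac\zeta{\zeta-T}=\int_0^{u_T}\frac{\dd u}{Z_u},\qquad\E[\varphi(Z_u);\,u<u_T]=\int_0^\infty\varphi(y)q_u(y)f(y)\dd y .
\end{equation}

\subsection{Reduction to small values of $Z$}\label{sec:red}

By \eqref{growth}, almost surely as $u\to\infty$,
\begin{equation}\label{top}
\int_0^u\I{Z_x>z}\frac{\dd x}{Z_x}\le\frac uz\le\frac{z_0}z\,\ell(u)+O(1).
\end{equation}
Apply \eqref{growth} and \eqref{top} at $u=u_k$, divide by $k$, and use the law of large numbers. With values in $(0,\infty]$, we get
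\begin{equation}\label{reduction}
\E[U_1]\le z_0\mu,\qquad\Big(1-\frac{z_0}z\Big)\mu\le\E\int_{u_1}^{u_2}\I{Z_u\le z}\frac{\dd u}{Z_u}.
\end{equation}
So no estimate on the large values of $Z$ will be needed. Expectations over one cycle can be bounded as follows, whether or not $\mu$ is finite.

\begin{lemma}\label{lem:cycle}
For $0\le b<z^*$ and measurable $\varphi\ge0$,
\[
\E\int_{u_1}^{u_2}\varphi(Z_u)\dd u\le\frac1{\bar G(b)(1-acz)f(z)}\ \sup_n\int_0^\infty\varphi(y)\frac{w_n^b(y)}{w_n(z)}f(y)\dd y .
\]
\end{lemma}

\begin{proof}
Fix an integer $K$. The event $\{u_k\le n-K,\ \zeta\ge b\}$ is determined by $o(v_k)$, so it is independent of $\cC_k$. Summing over $k$ and using \eqref{occ},
\[
\E[N_{n-K};\zeta\ge b]\ \E\Big[\int_{u_1}^{u_2}\varphi(Z_u)\dd u;\,U_1\le K\Big]\le\int_0^\infty\varphi(y)w_n^b(y)f(y)\dd y .
\]
Let $\mathcal V(x)=\sum_{k\ge0}\P(U_1+\dots+U_k\le x)$. Then $\E[N_n]\le\mathcal V(n)$ and $\E[N_{n-K};\zeta\ge b]=\E[\mathcal V(n-K-u_1);\zeta\ge b]$. The function $\mathcal V$ is subadditive and unbounded, so $\mathcal V(n-x)/\mathcal V(n)\to1$ for each $x$. Hence $\liminf_n\E[N_{n-K};\zeta\ge b]/\E[N_n]\ge\bar G(b)$. Use \eqref{EN}, and let $K\to\infty$.
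\end{proof}

\subsection{Comparison with the principal line}

If $\E[1/\zeta]<\infty$, as is the case under \eqref{logmoment}, then \eqref{reduction}, Lemma~\ref{lem:cycle} and the monotonicity of $w_n$ already give $\mu<\infty$. For the exact criterion we need the decay of $w_n^b(y)$ as $y\to0$.

\begin{lemma}\label{lem:compare}
There are $\eta\in(0,z_0/4]$ and $C<\infty$ such that, for all $n$ and all $u,y\in(0,\eta]$,
\[
w_n^{3\eta}(y)\le C\,q_u(y)\,w_n(z).
\]
\end{lemma}

\begin{proof}
Put $C_1=C_0/((1-2^{-a})\bar G(z_0))$. Choose $\eta\le z_0/4$ with $4\eta C_1\le1$ and $c\eta<\log2$. In this proof we write $R$ for $R^{3\eta}$ and $w$ for $w_n^{3\eta}$. Consider a principal line of any generation, and measure its ages, times and masses relative to its first vertex. Along it,
\begin{equation}\label{Rline}
R_x=e^{a\xi_x}\big(\max(R_0,D_x)-I_x\big)^+ .
\end{equation}
The marked Poisson process of the line is independent of $R_0$ and of the age of its first vertex.

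\medskip\noindent\emph{Step 1: few lines start with a small value of $R$.} Let $y\le2\eta$. Let $\beta_k(y)$ be the expected number of lines of generation $k$ whose first vertex has age at most $n$ and $R\le y$, and let $\beta=\sum_k\beta_k$. We claim that
\begin{equation}\label{births}
\beta(y)\le2C_1w(y).
\end{equation}

Consider a dislocation $\s$ on a line, and let $r$ be the value of $R$ just before it. Given $r$ and $\s$, the extinction times $\zeta_j$, $j\ge1$, of the pieces in their own scales are independent copies of $\zeta$. For $i\ge2$ with $s_i>0$, put
\[
\rho_i=(s_i/s_1)^a,\qquad\pi_i=\I{r\le ys_i^a}\prod_{j\ne1,i}G\big(y(s_i/s_j)^a\big).
\]
The $i$th piece has $R=s_i^\alpha\max(r,\sup_{j\ne i}s_j^a\zeta_j)$. So the conditional expected number of new lines with $R\le y$ is
\begin{equation}\label{newlines}
\sum_{i\ge2}G(y\rho_i)\pi_i\le C_0\,y\sum_{i\ge2}\rho_i\pi_i .
\end{equation}

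We compare this with the jump of $R\wedge y$ along the line itself. For each $i\ge2$ with $s_i>0$ and $r\le ys_i^a$, consider the event
\[
\{\zeta_i>z_0,\ \ s_j^a\zeta_j\le ys_i^a\text{ for all }j\ne1,i\}.
\]
It has probability $\bar G(z_0)\pi_i$, and these events are disjoint because $y<z_0$. On the $i$th event, the value of $R$ on the line after the jump is at least $z_0\rho_i\ge2y\rho_i$. The value before the jump is $r\le ys_i^a\le y\min(\rho_i,2^{-a})$. So $R\wedge y$ jumps by at least
\[
y\min(1,2\rho_i)-y\min(\rho_i,2^{-a})\ge(1-2^{-a})y\rho_i .
\]
The jumps of $R$ are non-negative. Therefore \eqref{newlines} is at most $C_1$ times the conditional expected jump of $R\wedge y$.

By \eqref{Rline}, $R_x+x$ is non-decreasing. Hence so is $R_x\wedge y+\int_0^x\I{R_{x'}\le y}\dd x'$. The jumps of $R\wedge y$ on $(0,x]$ therefore add up to at most
\[
y\I{R_0\le y}+\int_0^x\I{R_{x'}\le y}\dd x' .
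\]
Sum over the lines of generation $k$, each stopped when its absolute age reaches $n$, and use the compensation formula. If $w_{(k)}$ is the contribution of these lines to $w$, we obtain
\[
\beta_{k+1}(y)\le C_1\big(y\beta_k(y)+w_{(k)}(y)\big)\le\tfrac12\beta_k(y)+C_1w_{(k)}(y).
\]
The root has $R=3\eta>y$, so $\beta_0(y)=0$. By induction every $\beta_k(y)$ is finite, and summing over $k$ gives \eqref{births}.

\medskip\noindent\emph{Step 2: a Gronwall inequality.} Define $Q_x\varphi(y)=\E[\varphi(Y_x(y));A_x(y)]$. By \eqref{Rline}, a line is alive at relative age $x$ with $R_x\le y$ if and only if $A_x(y)$ holds and $R_0\le Y_x(y)$. If $\tilde Y$ and $\tilde A$ are built from the Poisson process after age $x$, then
\[
Y_{x+x'}(y)=Y_x(\tilde Y_{x'}(y)),\qquad A_{x+x'}(y)=A_x(\tilde Y_{x'}(y))\cap\tilde A_{x'}(y).
\]
So $(Q_x)$ is a semigroup.

Take a vertex counted by $w(y)$ and go back along its line by an age $u$, stopping at the first vertex of the line if that comes sooner. The independence of the Poisson process over disjoint intervals, followed by \eqref{births}, gives
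\begin{equation}\label{duhamel}
w(y)\le Q_uw(y)+\int_0^uQ_x\beta(y)\dd x\le Q_uw(y)+2C_1\int_0^uQ_xw(y)\dd x\qquad\text{if }y+u\le2\eta .
\end{equation}
Now fix $u,y\le\eta$, and set $g(x)=Q_xw(y)$ for $0\le x\le u$. This function is bounded by $w(2\eta)<\infty$. Apply \eqref{duhamel} at the point $Y_x(y)\le y+x$, with $u-x$ in place of $u$, and take the expectation on $A_x(y)$. This yields $g(x)\le g(u)+2C_1\int_x^ug(x')\dd x'$. By Gronwall's lemma,
\begin{equation}\label{gronwall}
w(y)=g(0)\le e^{2C_1\eta}g(u)\le e^{2C_1\eta}\,w_n(z)\,\P(A_u(y)).
\end{equation}

\medskip\noindent\emph{Step 3: positive correlation.} The event $A_u(y)$ says that $\xi_u<\infty$ and that every atom $(x,\s,M)$ with $x\le u$ satisfies
\begin{equation}\label{constraint}
M\le\int_x^ue^{-a(\xi_{x'}-\xi_{x-})}\dd x'+ye^{-a(\xi_u-\xi_{x-})}.
\end{equation}
Adding an atom adds a constraint and can only tighten the others. So $A_u(y)$ is a decreasing event, as is $\{\xi_u<\log2\}$. Two decreasing events of a Poisson process are positively correlated \cite[Theorem 20.4]{LP}. Thus $q_u(y)\ge\P(A_u(y))\P(\xi_\eta<\log2)$. The last factor is positive because $c\eta<\log2$, and \eqref{gronwall} completes the proof.
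\end{proof}

\begin{proof}[Proof that \eqref{star} implies $\mu<\infty$]
Let $u\in[\eta/2,\eta]$. On $\{u<u_T,\ Z_u\le\eta\}$ we have $2^{-a-1}\eta\le\zeta\le2\eta$. So \eqref{star} and \eqref{qformula} give
\[
\int_{\eta/2}^\eta\dd u\int_0^\eta q_u(y)f(y)\frac{\dd y}y<\infty .
\]
Choose $u$ for which the inner integral is finite. By Lemma~\ref{lem:compare}, for every $n$,
\[
\int_0^z\frac{w_n^{3\eta}(y)}{w_n(z)}f(y)\frac{\dd y}y\le C\int_0^\eta q_u(y)f(y)\frac{\dd y}y+\frac1\eta .
\]
Lemma~\ref{lem:cycle} with $b=3\eta$ and \eqref{reduction} now show that $\mu<\infty$.
\end{proof}

\subsection{Consequences of a finite mean}\label{sec:finite}

We shall need to know how close to $\zeta$ the blocks shed during a cycle survive. Define $\Gamma_k\ge0$ by
\begin{equation}\label{Gamma}
\zeta-\max\Big(\tau_{k+1},\sup_{B_k\setminus B_{k+1}}\e\Big)=e^{-\sigma_{k+1}-\Gamma_k}.
\end{equation}
This variable is a function of $\cC_k$.

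\begin{lemma}\label{lem:finite}
If $\mu<\infty$, then $\E[U_1]<\infty$, $\E[\Gamma_1]<\infty$, and $\liminf_nw_n(y)/n>0$ for every $y>0$.
\end{lemma}

\begin{proof}
The first claim is in \eqref{reduction}. Next, $\Gamma_k\le\log\frac z{z-R(v_{k+1})}$, so \eqref{rice} gives
\[
\E\Big[\frac1n\sum_{k<N_n}\Gamma_k\Big]\le\frac{f(z)}n\int_{[0,z]}\log\frac z{z-x}\,w_n(\dd x).
\]
The variable on the left converges almost surely to $\E[\Gamma_1]/\E[U_1]$. Fatou's lemma and \eqref{gapcond} show that this is finite.

By \eqref{EN}, the law of large numbers and Fatou's lemma, $\liminf_nw_n(z)/n>0$. For general $y>0$, Lemma~\ref{lem:basic}(ii) and (iv) show that
\[
\gamma:=\E\,\Lambda\{v=(t,B):u(v)\le K,\ t\ge z,\ R(v)\le y\}>0
\]
for some integer $K$. Let $v$ have age at most $n$ and $R(v)\le z$. Let $v'$ be a descendant of $v$ which, as a vertex of $\e^v$, belongs to the set in the last display. Everything outside $v$ is extinct by the time of $v'$, so $R(v')\le y$. For a given $v'$, the possible $v$ have $\Lambda$-measure at most $K$. Counting the pairs $(v,v')$ with \eqref{branch} gives $\gamma w_n(z)\le Kw_{n+K}(y)$.
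\end{proof}

\begin{proof}[Proof that $\mu<\infty$ implies \eqref{star}]
Fix $y_1<y_2$ and put $K=2^ay_2$. Let $\Psi(\e)=\ell(K)$. On $\{\zeta\le y_2\}$ we have $u_T\le K$, so $\log(\zeta/(\zeta-T))\le\Psi(\e)$. Also $\int_0^n\Psi(\e_u)\dd u\le K\ell(n+K)$, and $\ell(n)/n\to\mu/\E[U_1]$ almost surely. For every $m>0$, \eqref{occ} and the reverse Fatou lemma therefore give
\[
\E[\Psi\wedge m;\,\zeta\ge y_1]\ \liminf_n\frac{w_n(y_1)}n\le\limsup_n\E\Big[\frac1n\int_0^n(\Psi(\e_u)\wedge m)\dd u\Big]\le\frac{K\mu}{\E[U_1]} .
\]
Let $m\to\infty$ and use Lemma~\ref{lem:finite}. This completes the proof of Theorem~\ref{thm:mean}.
\end{proof}

\subsection{Necessity and explicit conditions}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
If \eqref{cont} fails, then $\epsilon^{1/\alpha}F_*(\zeta-\epsilon)\to\infty$ with positive probability. So assume \eqref{cont}. Then $\mu=\infty$ by Theorem~\ref{thm:mean}.

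Write $\tilde Z(r)=Z(\zeta-e^{-r})$, so that $e^{r/a}F_*(\zeta-e^{-r})=\tilde Z(r)^{-1/a}$, and fix $\delta\in(0,z)$. By Lemma~\ref{lem:cycle}, the time spent by $\tilde Z$ in $[\delta,z]$ during one cycle has finite mean. Since $\sigma_k/k\to\infty$, the time spent there up to $r$ is almost surely $o(r)$. By \eqref{top}, the time spent above $z$ up to $r$ is at most $(z_0/z)r+O(1)$. So $\{r:\tilde Z(r)<\delta\}$ almost surely has lower density at least $1-z_0/z$.

By Fatou's lemma, $\limsup_{r\to\infty}\P(\tilde Z(r)<\delta)\ge1-z_0/z$ for every $\delta$, which excludes tightness. If $c=0$ and $\nu(\{\mathbf0\})=0$, then \eqref{cont} holds and $z$ can be taken arbitrarily large. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
On $\{y_1\le\zeta\le y_2\}$ we have $u_T\le2^ay_2$, and $Z_u\ge y_1/2$ for $u\le y_1/2$. By \eqref{qformula}, the expectation in \eqref{star} is at most
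\begin{equation}\label{upper}
1+\int_{y_1/2}^{2^ay_2}\E[q_u(\zeta)/\zeta]\,\dd u .
\end{equation}

(i) Here $\xi$ is an unkilled subordinator with finite mean, and then $\E[1/I_\infty]=a\E[\xi_1]$; see \cite{CPY}. Since $\zeta\ge I_\infty$ and $q_u\le1$, the bound \eqref{upper} is finite.

(ii) There is $\gamma\in(0,1)$ such that $\Pi(x)\ge\bar G(z_0)\nu(s_2^a>x/z_0)\ge\gamma/x$ for small $x$. By \eqref{constraint}, on $A_u(y)$ an atom at age $u-x$ has $M\le x+y$. Hence, for $u\ge y_1/2$,
\[
q_u(y)\le\exp\Big(-\int_0^{y_1/2}\Pi(x+y)\dd x\Big)\le C'y^\gamma,
\]
with $C'$ independent of $u$ and $y$. By Lemma~\ref{lem:basic}(iii), $\E[\zeta^{\gamma-1}]<\infty$, so \eqref{upper} is finite.

(iii) For the three special cases, take $p=1$ if $a\ge1$. Otherwise take $p$ large and use $(\sum_{j\ge2}s_j^{ap})^{1/p}\le s_2^{a-1/p}$.

In view of (i), it remains to deduce \eqref{logmoment} from \eqref{star}. Given $\s$, the mark $M$ has mean at most $\|\zeta\|_p(\sum_{j\ge2}s_j^{ap})^{1/p}$. So $\int_0^\infty\Pi(x)\dd x<\infty$. If $\xi_u<\log2$ and no atom at an age $u-x\le u$ has $M>2^{-a}x$, then $A_u(0)$ holds. It follows that $q_u(0)\to1$ as $u\to0$. Choose $u_0>0$ such that $q_u(0)\ge1/2$ for $u\le u_0$. Choose $\delta\le1/2$ such that, whenever $0<s_1\le\delta$,
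\[
\P\Big(\sup_{j\ge1}s_j^a\zeta_j>s_1^{a/2}\Big)\le s_1^{-2}\sum_js_j^4\,\E[\zeta^{4/a}]\le s_1\E[\zeta^{4/a}]\le\frac12 .
\]

Suppose that the principal line has a dislocation with $s_1\le\delta$ at an age $u\in[u_0/2,u_0]$ at which $\xi_{u-}<\log2$ and $D_{u-}\le I_u$. There is at most one such dislocation. When it occurs, $T=I_u\in[y_1,u_0]$ with $y_1=2^{-a-1}u_0$, and $\zeta-T=\sup_js_j^a\zeta_j$. By the compensation formula,
\[
\E\Big[\log\frac\zeta{\zeta-T};\ y_1\le\zeta\le u_0+1\Big]\ge\frac{u_0}8\int_{\{s_1\le\delta\}}\log^+\big(y_1s_1^{-a/2}\big)\nu(\dd\s).
\]
The integral of $\log(1/s_1)$ over $\{s_1>\delta\}$ is always finite, so \eqref{logmoment} follows.
\end{proof}

\section{Convergence of height functions}\label{sec:height}

We now prove Theorem~\ref{thm:height}. By the last two sections, $L_1$ is non-arithmetic, $\mu<\infty$ and $\E[\Gamma_1]<\infty$. We use the key renewal theorem in the following form \cite[Section V.4]{Asm}. Let $g$ vanish on $(-\infty,0)$, be continuous almost everywhere, and be dominated on $[0,\infty)$ by a bounded non-increasing integrable function. Then
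\begin{equation}\label{KRT}
\E\sum_{k\ge0}g(r-L_1-\dots-L_k)\ \text{ is bounded in $r$ and tends to }\ \frac1\mu\int_0^\infty g(x)\dd x\ \text{ as }r\to\infty.
\end{equation}

\subsection{Construction of the limit}

Let $H^k$ equal $H$ on $B_k-x_*$, and $\infty$ elsewhere. Let $\mathsf H(\cC_k,\cC_{k+1},\dots)$ be the function obtained from $\e^{v_k}$ in the same way as $H$ is obtained from $\e$. Since $|B_k|^a=e^{-\sigma_k}/z$,
\begin{equation}\label{Hk}
H^k=\Theta_{z\exp(\sigma_k)}\mathsf H(\cC_k,\cC_{k+1},\dots).
\end{equation}

Take independent cycles $(\hat\cC_k,k\in\Z)$. For $k\ne0$ they have the law of $\cC_1$, and $\hat\cC_0$ has that law biased by $L_1$. Let $V$ be independent and uniform on $(0,1)$. Set $\hat\sigma_0=-V\hat L_0$ and $\hat\sigma_{k+1}-\hat\sigma_k=\hat L_k$. This is the stationary renewal process marked by its cycles. Define
\[
\hat H^k=\Theta_{z\exp(\hat\sigma_k)}\mathsf H(\hat\cC_k,\hat\cC_{k+1},\dots).
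\]
This function is finite exactly on an interval $\hat B_k$ of length $(e^{-\hat\sigma_k}/z)^{1/a}$. The law of $(\hat\cC_j)_{j\ge k}$ is absolutely continuous with respect to that of $(\cC_j)_{j\ge1}$. So, as for the $H^k$, the function $\hat H^k$ agrees with $\hat H^{k+1}$ on $\hat B_{k+1}\subset\hat B_k$. We define $H_\infty$ as the decreasing limit of $\hat H^k$ as $k\to-\infty$.

By \eqref{Gamma},
\[
H_\infty\le e^{-\hat\sigma_k}\ \text{ on }\hat B_k,\qquad H_\infty\ge e^{-\hat\sigma_{k+1}-\hat\Gamma_k}\ \text{ on }\hat B_k\setminus\hat B_{k+1}.
\]
As $k\to-\infty$, we have $\hat\sigma_k\sim k\mu$ and $\hat\Gamma_k=o(|k|)$, so the lower bound tends to $\infty$. Therefore, almost surely, for every $K$,
\begin{equation}\label{stabilise}
H_\infty\wedge K=\hat H^{-m}\wedge K\qquad\text{for all large }m.
\end{equation}
In particular $H_\infty\in\mathcal H$. The same bounds show that each $\{H_\infty<t\}$ contains some $\hat B_k$, and that it lies in any given $\hat B_k$ when $t$ is small. Applying $\Theta_\lambda$ translates the marked renewal process by $\log\lambda$, so it preserves the law of $H_\infty$.

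\subsection{Proof of Theorem~\ref{thm:height}}

Let $\Phi$ be admissible with constant $K\ge1$, and assume $|\Phi|\le1$. The $\sigma$-fields generated by the $o(v_j)$ increase and together generate that of $\e$. By approximation in $L^1$, we may assume that $W$ is a function of $o(v_j)$ for some $j$. Write $\epsilon=e^{-r}$, and let $k(r)$ be the number of indices $k\ge1$ with $\sigma_k\le r$.

We first keep only $m$ cycles before the current one. For $m\ge1$ let
\[
g_m(x)=\E\Big[\Phi\big(\Theta_{z\exp(-x)}\mathsf H(\cC_1,\cC_2,\dots)\big);\ L_1+\dots+L_m\le x<L_1+\dots+L_{m+1}\Big].
\]
For each realization, the integrand is continuous at almost every $x$. By Fubini's theorem and dominated convergence, $g_m$ is continuous almost everywhere. It is dominated by $\P(L_1+\dots+L_{m+1}>x)$. By \eqref{Hk}, the independence of the cycles and \eqref{KRT},
\begin{align}
\E\big[W\Phi(\Theta_\epsilon H^{k(r)-m});\,k(r)\ge j+m\big]&=\E\Big[W\sum_{k\ge j}g_m(r-\sigma_k)\Big]\notag\\
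&\to\frac{\E[W]}\mu\int_0^\infty g_m(x)\dd x=\E[W]\,\E[\Phi(\hat H^{-m})].\label{window}
\end{align}

Next we show that the earlier cycles do not matter. Suppose that $k(r)>m$ and $H_\epsilon\wedge K\ne(\Theta_\epsilon H^{k(r)-m})\wedge K$. Then $\e>\zeta-K\epsilon$ at some point outside $B_{k(r)-m}$. The probability that there is such a point outside $B_1$ tends to $0$. A point of $B_k\setminus B_{k+1}$ can qualify only if
\[
\sigma_{k+m+1}\le r<\sigma_{k+1}+\Gamma_k+\log K .
\]
The expected number of such $k$ is $\E\sum_kb_m(r-\sigma_k)$, where
\[
b_m(x)=\P(L_1+\dots+L_{m+1}\le x<L_1+\Gamma_1+\log K).
\]
This function has at most countably many discontinuities, and it is dominated by the integrable function $\P(L_1+\Gamma_1+\log K>x)$. By \eqref{KRT}, the expected number tends to
\[
\frac1\mu\,\E\big[(\Gamma_1+\log K-L_2-\dots-L_{m+1})^+\big],
\]
which vanishes as $m\to\infty$. Combining this with \eqref{window} and \eqref{stabilise} proves \eqref{mixing}.

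Finally, suppose that $\e$ is continuous. Then each $\hat H^k$ is continuous on $\hat B_k$, and the closure of $\hat B_{k+1}$ lies in $\hat B_k$. The smaller of the two margins, divided by $|\hat B_k|$, is a positive function of $\hat\cC_k$. It exceeds a fixed positive constant for infinitely many $k<0$. Hence $\hat B_k$ increases to $\R$ as $k\to-\infty$, and $H_\infty$ is finite and continuous.

Let $g$ be bounded and continuous on $C(\R,\R)$. Put $\Phi(h)=g(h\wedge K)$ if $h\wedge K$ is continuous, and $\Phi(h)=0$ otherwise. The set of $\lambda$ for which $(\Theta_\lambda h)\wedge K$ is continuous is an interval, and $\Phi(\Theta_\lambda h)$ is continuous in its interior. So $\Phi$ is admissible. When $K\epsilon<\zeta$, the function $H_\epsilon\wedge K$ equals $\epsilon^{-1}(\zeta-\e(x_*+\epsilon^{1/a}\,\cdot\,))\wedge K$. So the latter converges in distribution to $H_\infty\wedge K$ for every $K$. Since $H_\infty$ is bounded on compacts, the truncation can be removed.\qed

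\section{Convergence of open sets and of ranked lengths}\label{sec:sets}

\begin{proof}[Proof of Theorem~\ref{thm:ranked}]
For $t\ge0$,
\[
\{H_\epsilon<t\}=\epsilon^{1/\alpha}(O(\zeta-\epsilon t)-x_*),\qquad\{\Theta_\lambda h<t\}=\lambda^{1/\alpha}\{h<\lambda t\}.
\]
The distance from $x$ to $\{h\ge\lambda\}$ is monotone in $\lambda$ and $1$-Lipschitz in $x$. So $\lambda\mapsto\{h<\lambda\}$ is continuous outside a countable set. Bounded continuous functions of $\{h<1\}$ are therefore admissible, and the convergence of the open sets follows from \eqref{mixing}.

Let $S_h(t)$ be the ranked lengths of the components of $\{h<t\}$. This is left-continuous in $\ell^1$. By Lemma~\ref{lem:cadlag}, its right limits exist when $h=H_\epsilon$, and they equal $\epsilon^{1/\alpha}F((\zeta-\epsilon t)-)$. By the same lemma and absolute continuity, they exist when $h=\hat H^k$. By \eqref{stabilise} they exist when $h=H_\infty$. So $F_\infty$ is well defined and c\`adl\`ag.

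Let $\chi$ be continuous with compact support in $[0,K)$, and let $g$ be bounded and continuous on the Skorokhod space. Put $\Phi(h)=g\big((\chi(t)S_h(t+))_{t\ge0}\big)$ if the right limits exist for all $t<K$, and $\Phi(h)=0$ otherwise. The set of $\lambda$ for which they exist for $\Theta_\lambda h$ is an interval. In its interior $\Phi(\Theta_\lambda h)$ is continuous, because linear changes of time and multiplication by a continuous function act continuously for the Skorokhod topology. So $\Phi$ is admissible.

Apply \eqref{mixing} with $W$ a function of $\zeta$. Since $\chi$ may equal $1$ on an arbitrarily long interval, we obtain the joint functional convergence. The scaling property of $F_\infty$, and the facts that $F_\infty(0)=\mathbf0$ and $F_\infty(t)\ne\mathbf0$ for $t>0$, come from Theorem~\ref{thm:height}. A self-similar c\`adl\`ag process has no fixed discontinuity at a positive time. Hence $\epsilon^{1/\alpha}F(\zeta-\epsilon)\convlaw F_\infty(1)$.

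Suppose finally that $\nu(s_2>\delta)>0$ for some $\delta>0$. We claim that, for each $i$, $\P(F_i(t)>0)>0$ for all small $t>0$. This holds for $i=1$. For any $t>0$, with positive probability the principal line splits before time $t/2$ into pieces of which two have mass at least $\delta/2$. Applying the claim for $i$ to these two pieces gives it for $2i$.

Let $\mathcal A$ be the set of height functions which have at least $i$ blocks for a set of times of positive length. The claim shows that $\P(\e\in\mathcal A)>0$. By \eqref{occ} and Lemma~\ref{lem:finite},
\[
\liminf_n\frac1n\,\E\int_0^n\I{\e_u\in\mathcal A}\dd u>0 .
\]
So with positive probability $\e_u\in\mathcal A$ for some $u>u_1$, and then $\e^{v_1}\in\mathcal A$. On $\hat B_1$, the function $H_\infty$ is a rescaled and reflected copy of $\e^{v_1}$. Hence $\int_0^\infty\P(F_{\infty,i}(t)>0)\dd t>0$. By scaling, the integrand does not depend on $t$.
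\end{proof}

\section{The last fragment and almost sure logarithmic asymptotics}\label{sec:last}

\begin{proof}[Proof of Corollary~\ref{cor:last}]
The path of $r\mapsto Z(\zeta-e^{-r})$ on $[\sigma_k,\sigma_{k+1})$, shifted to start at $0$, is c\`adl\`ag and is a function of $\cC_k$. By \eqref{KRT} and \eqref{clock}, for bounded continuous $\varphi$,
\begin{equation}\label{limitZ}
\E[\varphi(Z(\zeta-\epsilon))]\to\frac1\mu\,\E\int_{u_1}^{u_2}\frac{\varphi(Z_u)}{Z_u}\dd u .
\end{equation}
By \eqref{occ}, the limit law is carried by $(0,z^*)$. By \eqref{wbound} and Helly's theorem, a subsequence of $w_n/n$ converges on $(0,z^*)$ to a non-decreasing function $w_\infty$. This function is positive by Lemma~\ref{lem:finite}. For bounded $\psi$ with compact support in $(0,z^*)$, the law of large numbers and \eqref{occ} give
\[
\frac1{\E[U_1]}\,\E\int_{u_1}^{u_2}\psi(Z_u)\dd u=\lim_n\frac1n\E[\psi(\zeta)w_n(\zeta)]=\E[\psi(\zeta)w_\infty(\zeta)].
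\]
This identifies the limit in \eqref{limitZ}, with $w=\E[U_1]w_\infty/\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Theorem~\ref{thm:mean} and Lemma~\ref{lem:finite} do not require the fragmentation to be non-geometric. They give, almost surely, $\sigma_k\sim k\mu$ and $\Gamma_k=o(k)$. Thus $\log|B_k|\sim-k\mu/a$ and $k(r)\sim r/\mu$. Fix $\delta\in(0,1)$. For large $r$, every $k\le(1-\delta)k(r)$ satisfies $\sigma_{k+1}+\Gamma_k<r$, and $\e\le\zeta-e^{-r}$ outside $B_1$. By \eqref{Gamma},
\[
B_{k(r)+1}\subset O_*(\zeta-e^{-r})\subset O(\zeta-e^{-r})\subset B_{\lfloor(1-\delta)k(r)\rfloor}.
\]
Take logarithms of the lengths, divide by $-r$, and let $r\to\infty$ and then $\delta\to0$.
\end{proof}

\end{document}
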